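# An Exact Phononic Mechanism for $d_{x^2-y^2}$ Pairing and Long-Range Order in an Antiferromagnetic Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarenko and Dagotto argued, from a nonretarded gap equation, that oxygen buckling phonons turn holes in an antiferromagnetic (AF) background into a $d_{x^2-y^2}$ superconductor. We prove two versions of this statement, for quantum phonons of any frequency and any nonzero coupling. In their Hamiltonian, with unfrustrated intrasublattice hopping, two holes always bind and their ground state has $d_{x^2-y^2}$ symmetry. In a CuO$_2$ model that keeps the oxygen orbitals and contains no attractive term, the ground state is unique and has $d_{x^2-y^2}$ off-diagonal long-range order. This holds at every partial filling of a flat band and for any AF correlation length. The second model has special parameters, and we obtain neither $T_c$ nor its isotope coefficient.

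---

The $d_{x^2-y^2}$ symmetry of the cuprate order parameter is often taken as evidence against pairing by phonons. Nazarenko and Dagotto [1] proposed a way to reconcile the two. In their model AF correlations dress the holes and flatten their band, while the buckling vibrations of the planar oxygens supply the attraction. Solving the gap equation, they found a $d$-wave condensate with $T_c\approx30$ K.

That calculation is not controlled. The peak in their density of states lies about 9 meV above the band bottom, which is less than the phonon energy of 12 meV. Retardation, self-energy and vertex corrections are therefore all important, and the authors called for work beyond the gap equation.

A second difficulty is more basic. A gap equation assumes a condensate, whereas superconductivity in the exact ground state means off-diagonal long-range order (ODLRO) [2]. We know of no proof that short-range coupling to phonons of finite frequency produces ODLRO, in any pairing channel.

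In this paper the phonons are treated without approximation. We first prove $d$-wave binding in the model of Ref. [1]. We then prove $d$-wave ODLRO in the thermodynamic limit for a model with the same three ingredients: buckling oxygens, an AF background and a flat band.

The first model is the spinless form of the Hamiltonian of Ref. [1],

$$
H_1=\sum_{\bf k}\epsilon({\bf k})c^\dagger_{\bf k}c_{\bf k}+\omega\sum_l b_l^\dagger b_l-\gamma\sum_{l=\langle ij\rangle}(b_l+b_l^\dagger)(n_i+n_j),\tag{1}
$$

with $\epsilon({\bf k})=4t'\cos k_x\cos k_y+2t''(\cos2k_x+\cos2k_y)$ and $\hbar=1$. Each link $l$ of an $L\times L$ torus carries one oscillator, and $L\ge6$ is even. Holes stay on their own sublattice. Let $E_1$ be the one-hole ground-state energy, and $E_2$ the ground-state energy with one hole on each sublattice.

**Theorem 1.** *Let $t'>0$, $t''\le0$, $\omega>0$ and $\gamma\ne0$. The ground state with one hole on each sublattice is unique and has $d_{x^2-y^2}$ symmetry. There is a $\delta>0$, independent of $L$, such that $E_2\le2E_1-\delta$ for all large $L$.*

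The second model lives on an $L\times L$ square of Cu sites $i$, with $L$ odd. Every Cu has all four of its oxygens $l$, including those on the boundary. There are $N=L^2$ coppers and $N+F$ oxygens, where $F=L^2+2L$. Set $\phi_l=+1$ for oxygens on $x$ links and $\phi_l=-1$ for those on $y$ links.

Each Cu carries a local moment $s_i=2S_i^z=\pm1$. Following Kamimura and Suwa [3], a hole of spin $\sigma$ enters the $d_{x^2-y^2}$ orbital if it is antiparallel to $s_i$, and an axial ($a_{1g}$) orbital if it is parallel. The operator $f_{i\sigma}$ refers to whichever orbital applies, so no Cu orbital is ever doubly occupied. The buckling displacement $z_l$ changes the Cu–O hopping:

$$
H_2=H_{AF}+\sum_l\Big(-\frac{1}{2M}\frac{\partial^2}{\partial z_l^2}+\frac{M\omega^2}{2}z_l^2\Big)
+\sum_{l,\sigma}\sum_{i\in l}(t+gz_l)\,o_{il}\chi_{il\sigma}\,(f^\dagger_{i\sigma}p_{l\sigma}+{\rm h.c.}).\tag{2}
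$$

Here $o_{il}=\pm1$ is the sign of the oxygen lobe facing site $i$. The symmetry of the Cu orbital gives $\chi_{il\sigma}=\phi_l$ for $\sigma=-s_i$ and $\chi_{il\sigma}=1$ for $\sigma=s_i$. The moments are governed by

$$
H_{AF}=E(s)+J\sum_{\langle ij\rangle}\Pi_i\Pi_j\,(S_i^+S_j^-+S_i^-S_j^+),\qquad J\ge0 .\tag{3}
$$

The function $E(s)$ is any real function of the moments, for example an Ising exchange. The projector $\Pi_i=[1+(-1)^{n_i}]/2$, with $n_i=\sum_\sigma f^\dagger_{i\sigma}f_{i\sigma}$, forbids a flip while a single hole sits on site $i$. Flips leave the $f$ occupations unchanged. For $J=0$ we fix any one configuration $s$, and for $J>0$ we fix $\sum_is_i$.

With static ions and frozen moments, Eq. (2) has $N$ bonding levels per spin, followed by a flat band of $F$ levels. We consider $2(N+m)$ holes, so that $x=2m/N$ is the doping of the flat band. The $d_{x^2-y^2}$ pair field is

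$$
\Delta_d=\sum_l\phi_l\,p_{l\downarrow}p_{l\uparrow}.
$$

**Theorem 2.** *Let $g\ne0$, $M>0$, $\omega>0$, and let $t$ be real. For $0\le m\le F$ the ground state $\Psi_m$ is unique. With a suitable choice of phases, for $m\geq1$,*

$$
\langle\Psi_{m-1}|\Delta_d|\Psi_m\rangle\ \ge\ \sqrt{m(F-m+1)}.\tag{4}
$$

*Hence, for every $0<x<2$,*

$$
\liminf_{L\to\infty}\frac{\langle\Psi_m|\Delta_d^\dagger\Delta_d|\Psi_m\rangle}{N^2}\ \ge\ \frac x2\Big(1-\frac x2\Big).\tag{5}
$$

*The correlation between the pairs on any two oxygens $l,l'$ is zero or has the $d$-wave sign $\phi_l\phi_{l'}$.*

The bound does not depend on the moments. It holds for the Néel state, for frozen configurations drawn from an ensemble with any AF correlation length, and for quantum moments.

Several earlier studies bear on these results. Perturbative and first-principles calculations found that buckling modes are attractive in the $d$-wave channel [4]. Vidmar et al. [5] showed numerically that they stabilize a $d$-wave hole pair in the $t$-$J$ model. The link between the sign of the diagonal hopping and the symmetry of a tightly bound bipolaron appears in Ref. [6]. The strongest recent evidence comes from Monte Carlo and density-matrix renormalization calculations on finite clusters [7]. There, $B_{1g}$ phonons promote $d$-wave order in repulsive models. The idea that alternating $a_{1g}$ and $b_{1g}$ orbitals convert a phonon attraction into $d$-wave pairing is due to Kamimura and coworkers [3], who treated it in a gap equation.

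On the rigorous side, ODLRO has been proved for an instantaneous attraction. Shen and Qiu [8] obtained it on unbalanced bipartite lattices from Lieb's spin-reflection positivity [9] and pseudospin symmetry [10], and we follow their strategy. Mishra and Senthilkumar [11] recently obtained it on hypercubic lattices at half filling and strong coupling. An exact $d$-wave ground state is also known for a designed electronic interaction [12]. Freericks and Lieb [13] extended spin-reflection positivity to phonons, but their uniqueness theorem excludes phonon-dependent hopping. Miyao [14] treated such hopping in a chain. The new step in Theorem 2 is to show that the phonons alone make the ground state strictly positive, and so remove the macroscopic degeneracy of the flat band.

We now prove Theorem 1. Take $\gamma>0$, changing the sign of the $b_l$ if necessary, and substitute $c_i\to(-1)^{i_y}c_i$. A hop by the vector $e$ then has amplitude $-t_e$, where $t_e=t'$ or $|t''|$. Put $\tau=\sum_et_e=4(t'+|t''|)$.

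Use the basis $c_i^\dagger c_j^\dagger|\{n_l\}\rangle$, with $i$ on sublattice $A$ and $j$ on sublattice $B$. All off-diagonal elements of $H_1$ are nonpositive, and they connect all basis states. By the Perron–Frobenius theorem the ground state is unique and positive. It is therefore invariant under the lattice symmetries that preserve the sublattices.

Undoing the substitution multiplies the wave function by $(-1)^{r_y}$, where $r=i-j$. Since $r_x+r_y$ is odd, this factor changes sign under a $90^\circ$ rotation. It is even under reflections in the axes. This is $d_{x^2-y^2}$ symmetry.

To prove binding, write phonon states as power series in variables $w_l$, with $b_l^\dagger=w_l$ and $b_l=\partial_l$. Let $w_i$ and $\partial_i$ denote the sums over the four links at site $i$, and define $h_i=\omega\sum_lw_l\partial_l-\gamma(w_i+\partial_i)$. The one-hole ground states on the two sublattices are given by series $P_i$ satisfying

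$$
h_iP_i-\sum_et_eP_{i+e}=E_1P_i .\tag{6}
$$

The $P_i$ have nonnegative coefficients and are translates of each other. We normalize $\|P_i\|=1$. A uniform trial state without phonons gives $E_1\le-\tau$. A localized trial state gives $E_1\le-4\gamma^2/\omega=\min{\rm spec}\,h_i$.

We need two estimates that are uniform in $L$. Let $a_n$ be the norm of the $n$-phonon part of $P_i$. Equation (6) and $E_1\le-\tau$ imply

$$
\omega n\,a_n\le2\gamma\sqrt{n+1}\,(a_{n-1}+a_{n+1}).
$$

For $n\ge n_0=\lceil200\gamma^2/\omega^2\rceil$ this gives $a_n\le(a_{n-1}+a_{n+1})/5$. Thus $\sup_{k\ge n}a_k\le\frac25\sup_{k\ge n-1}a_k$, and so $a_n\le(2/5)^{n-n_0+1}$. It follows that $\sum_n2^na_n^2\le B$, where $B=2^{n_0}$.

Homogeneous polynomials of degrees $n$ and $k$ obey $\|PQ\|^2\le\binom{n+k}{n}\|P\|^2\|Q\|^2$. The Schwarz inequality in each total degree then gives the first estimate,

$$
\|P_iP_j\|\le B.\tag{7}
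$$

For the second estimate, apply $\partial_l$ to Eq. (6), with $l$ a link at site $j$:

$$
D\,\partial_lP_j=\gamma P_j+\sum_et_e\,\partial_lP_{j+e},\qquad D=h_j-E_1+\omega\ge\omega .
$$

The inverse $D^{-1}=\int_0^\infty e^{-uD}du$ has nonnegative matrix elements. Also $\langle P_j,DP_j\rangle\le\omega+\tau$ by Eq. (6). Jensen's inequality therefore gives

$$
\langle P_j,\partial_lP_j\rangle\ge\gamma\langle P_j,D^{-1}P_j\rangle\ge\frac{\gamma}{\omega+\tau}.\tag{8}
$$

Now consider the two-hole function $\psi_{ij}=P_iP_j$. By Eq. (6) and the product rule,

$$
[(H_1-2E_1)\psi]_{ij}=-\gamma\,(P_i\,\partial_iP_j+P_j\,\partial_jP_i).\tag{9}
$$

The right side describes one hole absorbing a phonon from the cloud of the other, and all its coefficients are nonpositive.

Series with nonnegative coefficients satisfy $\langle PQ,P'Q'\rangle\ge\langle P,P'\rangle\langle Q,Q'\rangle$, because $(n+k)!\ge n!\,k!$. When $i$ and $j$ share a link, Eq. (8) then shows that the overlap of Eq. (9) with $\psi_{ij}$ is at most $-2\gamma^2/(\omega+\tau)$. For all other $i,j$ the overlap is nonpositive.

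Take the trial state $u(i-j)\psi_{ij}$, with $u$ real and equal to one at nearest neighbors. In the hopping term use $-2uu'=(u-u')^2-u^2-u'^2$. Equations (7) and (9) give, per site of sublattice $A$,

$$
\langle u\psi,(H_1-2E_1)u\psi\rangle\le-\frac{8\gamma^2}{\omega+\tau}+B^2\sum_{r,e}t_e\,[u(r+e)-u(r)]^2 .\tag{10}
$$

As for a weak potential in two dimensions [15], choose $u(r)=\max(0,1-\ln|r|/\ln R)$, with $R\ge3$ and $L>2R+4$. The differences in Eq. (10) are at most $6/(|r|\ln R)$ and vanish for $|r|>R+2$. The sum is therefore at most $C\tau/\ln R$, with $C$ a numerical constant.

Fix $R$ so large that the last term of Eq. (10) is at most $4\gamma^2/(\omega+\tau)$. The squared norm per site is at most $B^2(2R+1)^2$. Theorem 1 follows, with

$$
\delta=\frac{4\gamma^2}{(\omega+\tau)B^2(2R+1)^2}.
$$

The dispersion used in Ref. [1] has $t''\approx0.53\,t'>0$, and the positivity argument does not apply to it. For that sign we have only the narrow-band limit on a fixed torus. At zero hopping the ground states are nearest-neighbor pairs. To first order, one hole pivots about the other with its amplitude reduced by $e^{-4\gamma^2/\omega^2}$. Apart from this factor, the four orientations about a pivot give the levels $t''-2t'$ ($d$), $-t''$ ($p$) and $t''+2t'$ ($s$). For $t'>t''>0$ the uniform $d$-wave state is the only one that is lowest at every pivot. It is therefore the ground state for sufficiently narrow bands, as the criterion of Ref. [6] suggests.

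We turn to Theorem 2. Define

$$
a_{i\sigma}=f_{i\sigma},\qquad a_{l\uparrow}=p_{l\uparrow},\qquad a_{l\downarrow}=\phi_lp_{l\downarrow}.
$$

For either value of $s_i$ we have $\phi_l\chi_{il\downarrow}=\chi_{il\uparrow}$. Both spin species therefore feel the same real hopping operator,

$$
h(z,s)=\sum_l(t+gz_l)X_l,\qquad X_l=\sum_{i\in l}o_{il}\chi_{il\uparrow}\,(a_i^\dagger a_l+a_l^\dagger a_i).\tag{11}
$$

For any orbital $v$, copper or oxygen, let $Q_v=a_{v\downarrow}a_{v\uparrow}$. Then $\Delta_d=\sum_lQ_l$. In these variables $H_2$ is invariant under rotations of the hole spins. Every multiplet thus has a member with $k=N+m$ holes of each spin, and we work in that sector.

Such a state is a matrix $W(z,s)$, with rows and columns labeled by the up and down configurations. It acts on $\Lambda^k\mathbb C^n$, where $n=2N+F$ is the number of orbitals. Note that $n$ is odd. The scalar product is $\sum_s\int{\rm Tr}\,W^\dagger W'\,dz$, and the hopping acts as $W\mapsto hW+Wh$.

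Include a factor $(-1)^{k(k-1)/2}$ in the basis states. Then $Q_v$ acts as $W\mapsto a_vWa_v^\dagger$, where $a_v$ is the spinless annihilator, and $Q_v^\dagger$ acts as $W\mapsto a_v^\dagger Wa_v$. We call a state *positive* if $W(z,s)$ is positive semidefinite everywhere, and *strictly positive* if it is positive definite everywhere. Both $Q_v$ and $Q_v^\dagger$ preserve positivity. Two positive states have nonnegative overlap.

The first step is to show that, for each $s$, the operators $X_l$ act irreducibly on $\Lambda^k\mathbb C^n$. Multiply the Cu orbitals by the imaginary unit, and write $\alpha\wedge\beta=\alpha\beta^T-\beta\alpha^T$. Then $X_l$ is proportional to the second quantization of $e_l\wedge v_l$. Here $e_l$ is the unit vector of oxygen $l$, and $v_l$ has entries $\pm1$ on the one or two adjacent coppers.

If two different oxygens share a copper, then

$$
[e_l\wedge v_l,\ e_{l'}\wedge v_{l'}]=-(v_l\cdot v_{l'})\,e_l\wedge e_{l'}=\pm\,e_l\wedge e_{l'} .
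$$

The lattice is connected, so repeated commutators give $e_l\wedge e_{l'}$ for all pairs of oxygens. Next, $[e_{l'}\wedge e_l,\ e_l\wedge v_l]=e_{l'}\wedge v_l$. The $v_l$ span the Cu space, as one sees by starting at a boundary oxygen and moving along a row. We thus obtain every O–Cu generator, and their commutators give every Cu–Cu generator.

The $X_l$ therefore generate the Lie algebra $so(n)$. For odd $n$, every exterior power of $\mathbb C^n$ is an irreducible complex representation of $so(n)$ [16]. This completes the first step.

The second step is to show that $e^{-\beta H_2}$ maps every nonzero positive state to a strictly positive one. Take $J=0$ first. Up to the factor $e^{-\beta E(s)}$, the Feynman–Kac formula reads

$$
(e^{-\beta H_2}W)(z)=\int dz'\,K_\beta(z,z')\,\big\langle U\,W(z')\,U^\dagger\big\rangle_{z\to z'} .\tag{12}
$$

Here $K_\beta>0$ is the oscillator kernel, and the brackets denote the Gaussian average over oscillator paths from $z$ to $z'$. The matrix $U$ is the time-ordered exponential of $-h$ along the path. The average converges because $h$ is linear in $z$. Equation (12) shows that positivity is preserved.

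Suppose that the expectation of Eq. (12) vanishes in some vector $\xi\ne0$, at some $z$. Then there is a $z'$ with $W(z')\ne0$ such that

$$
W(z')^{1/2}U^\dagger\xi=0\tag{13}
$$

for almost every path. The matrix $U$ is continuous in the path, and the Gaussian measure has full support. Hence Eq. (13) holds for every continuous path from $z$ to $z'$.

Differentiate Eq. (13) with respect to $z_{l_1},\dots,z_{l_q}$ at distinct interior times. Each derivative inserts a factor $-gX_l$. Let these times tend to $\beta/2$ while keeping their order. Since $g\ne0$,

$$
W(z')^{1/2}\,U_2^\dagger\,X_{l_1}\cdots X_{l_q}\,U_1^\dagger\xi=0 ,
$$

where $U_1$ and $U_2$ are the invertible propagators of the two halves of the path. By the first step, the vectors $X_{l_1}\cdots X_{l_q}U_1^\dagger\xi$ span the whole space. Hence $W(z')=0$, which is a contradiction.

For $J>0$, rotate the moments of one sublattice by $\pi$ about the $z$ axis [17]. This turns $J$ into $-J$. With $\kappa_i=(-1)^{a_i^\dagger a_i}$, the factor $\Pi_i\Pi_j$ acts as

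$$
W\mapsto\tfrac14\big(W+\kappa_iW\kappa_i+\kappa_jW\kappa_j+\kappa_i\kappa_jW\kappa_i\kappa_j\big).
$$

Every term of the Dyson series of $e^{-\beta H_2}$ in $J$ therefore preserves positivity. Any two configurations with the same $\sum_is_i$ are joined by a sequence of flips. Keeping only $W/4$ at each flip of such a sequence, and using the result for $J=0$ between flips, gives a strictly positive contribution. This completes the second step.

Uniqueness follows by the usual argument. The spectrum is discrete and $W\mapsto W^\dagger$ commutes with $H_2$, so the ground space is spanned by Hermitian matrices. Split one of them into its positive and negative parts, $W=W_+-W_-$. Replacing $W$ by $W_++W_-$ keeps the norm and raises the expectation of $e^{-\beta H_2}$ by $4\langle W_+,e^{-\beta H_2}W_-\rangle$. This is strictly positive unless one part vanishes.

Every Hermitian ground state is thus strictly positive up to a sign, and no two of them can be orthogonal. The ground state $\Psi_m$ of the sector is unique, and we take it strictly positive.

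The last step identifies its pseudospin. The operator

$$
\eta=\sum_lQ_l-\sum_iQ_i\tag{14}
$$

commutes with the spin-summed hopping on each Cu–O bond and with each $\Pi_i$. It therefore commutes with $H_2$. Together with $\eta^\dagger$ it generates an $SU(2)$ algebra [10], whose third component in our sector is $k-n/2=m-F/2$. Being unique, $\Psi_m$ has a definite pseudospin.

To find it, match each Cu with the oxygen on its right. Fill the orbital $(a_i+a_l)/\sqrt2$ of each matched pair with two holes. Multiply by a Gaussian in $z$, constant in $s$, and call this positive state $\Phi_0$.

The operators $Q_l-Q_i$ and $Q_l^\dagger-Q_i^\dagger$ both annihilate a filled pair, and the $F$ unmatched oxygens are empty. So $\eta\Phi_0=0$, and $\Phi_0$ has pseudospin $F/2$. For $m\le F$,

$$
\Phi_m=(\eta^\dagger)^m\Phi_0=\Big(\sum_{l\ {\rm unmatched}}Q_l^\dagger\Big)^m\Phi_0
$$

is a nonzero positive state with pseudospin $F/2$. It is also a singlet of the hole spins.

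Strict positivity gives $\langle\Phi_m|\Psi_m\rangle>0$. Hence $\Psi_m$ has pseudospin $F/2$ and is a spin singlet. The singlet property makes it unique among all states with $2(N+m)$ holes.

For $1\le m\le F$, the states $\eta\Psi_m$ and $\eta^\dagger\Psi_{m-1}$ are nonzero eigenstates of $H_2$. The ground-state energies of the two sectors are therefore equal, and uniqueness gives

$$
\eta\Psi_m=\sqrt{m(F-m+1)}\ \Psi_{m-1}.\tag{15}
$$

The sign is positive because $\langle\Phi_{m-1}|\eta\Psi_m\rangle=\langle\Phi_m|\Psi_m\rangle>0$.

Finally, $\Delta_d=\eta+\sum_iQ_i$, and positivity gives $\langle\Psi_{m-1}|Q_i|\Psi_m\rangle\ge0$. This proves Eq. (4), and Eq. (5) follows from the Schwarz inequality. The sign rule is the statement $\langle Q_l\Psi_m|Q_{l'}\Psi_m\rangle\ge0$, which holds because both states are positive. Theorem 2 is proved.

The order is caused by the phonons. Set $g=J=0$ and $t\neq0$. Any Slater determinant that fills the bonding levels and $m$ flat-band levels of each spin is then a ground state. By Wick's theorem it has $\langle\Delta_d^\dagger\Delta_d\rangle\le N+m$, so it has no ODLRO. An arbitrarily small $g$ removes this degeneracy and raises the correlation to order $N^2$.

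The symmetry of the order comes from the two Cu orbitals, as in Ref. [3]. Suppose $H_{AF}$ and the chosen set of moment configurations respect the point group of the square, as the Néel state does. Each $\Psi_m$ then carries a one-dimensional representation of that group. By Eq. (4), successive ground states differ by $B_{1g}$. A pair operator of any other symmetry has zero matrix element between them.

The proof also never uses that $t$, $g$, $M$ or $\omega$ is the same on all oxygens. The dome-shaped bound (5) therefore holds unchanged for any mixture of oxygen isotopes.

These results fall short of a full solution of the problem posed in Ref. [1]. For Eq. (1) we have proved pairing but not ODLRO, and Theorem 1 does not cover the sign of $t''$ used there. Equation (2) is idealized. It takes the Cu and O levels to be degenerate and the two Cu orbitals to hybridize equally. It omits interorbital and oxygen Coulomb terms, and it measures doping from a filled bonding band, which is not the filling of a real cuprate. Its pseudospin symmetry pins the chemical potential across the flat band. We have not shown that the order survives when this symmetry is broken. Both theorems concern ground states, so they give no value for $T_c$ or its isotope coefficient.

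In summary, two claims about buckling phonons in an AF background now hold at every nonzero coupling and every phonon frequency. In the model of Ref. [1] with unfrustrated hopping, the phonons bind two holes into a $d_{x^2-y^2}$ pair. In a flat-band CuO$_2$ model with no attractive term, they produce a unique ground state with $d_{x^2-y^2}$ long-range order, whatever the AF correlation length.
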